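\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of the Diffuse Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Kane's Diffuse Decomposition Theorem expresses a degree-$d$ polynomial of Gaussians, up to relative error $O(\epsilon^N)$, in terms of boundedly many polynomials whose joint distribution is almost optimally anticoncentrated at scale $\epsilon$. We give a short proof of the full theorem, with effective constants.

The main step shows that a polynomial whose characteristic function is not too small is close to a bounded sum of products of lower degree polynomials. We prove this by restricting its top derivative to random subspaces of bounded dimension and differentiating one determinant. The only theorems we quote are hypercontractivity and the Carbery--Wright inequality.
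\end{abstract}

\section{Introduction}

\subsection{Polynomial Threshold Functions}

The sign of a real polynomial $p$ is called a polynomial threshold function. Analytic arguments about such functions usually begin by smoothing the sign. For a Gaussian input $X$, the cost of doing so is governed by the probability that $p(X)$ falls near zero. Kane \cite{Kane} proved a structure theorem that greatly reduces this cost, and applied it to pseudorandom generators, invariance principles and noise sensitivity. The purpose of this paper is to give a simpler proof of that structure theorem.

\subsection{Anticoncentration and Diffuse Decompositions}

Write $|p|_2=\E[p(X)^2]^{1/2}$, where $X$ is a standard Gaussian vector in $\R^n$. By a degree-$d$ polynomial we mean one of degree at most $d$. When $|p|_2=1$, the event $|p(X)|\le\epsilon$ has probability $O(d\epsilon^{1/d})$ \cite{CW}, and $p=x_1^d$ shows that the exponent cannot be improved. This example, however, is a simple function of $x_1$, which has a bounded density. Kane's theorem says that every polynomial is approximately of this kind. We recall his definitions.

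\begin{defn}
A tuple $Q=(q_1,\ldots,q_m)$ of polynomials on $\R^n$ is \emph{$(\epsilon,L)$-diffuse} if $|q_j|_2\le1$ for each $j$, and
$$
\Pr\big(|q_j(X)-a_j|\le\epsilon\text{ for all }j\big)\le\epsilon^mL\qquad\text{for every }a\in\R^m.
$$
\end{defn}

\begin{defn}
An \emph{$(\epsilon,L)$-diffuse decomposition of size $m$} of a degree-$d$ polynomial $p$ is an identity $p=h(q_1,\ldots,q_m)$ in which $(q_1,\ldots,q_m)$ is $(\epsilon,L)$-diffuse and $h$ is a polynomial each of whose monomials $\prod_j y_j^{\alpha_j}$ satisfies $\sum_j\alpha_j\deg q_j\le d$.
\end{defn}

\begin{thm}[The Diffuse Decomposition Theorem \cite{Kane}]\label{MainThm}
Let $d$ be a positive integer and let $\epsilon,c,N>0$. For every degree-$d$ polynomial $p$ there is a degree-$d$ polynomial $p_0$ that satisfies $|p-p_0|_2\le O_{c,d,N}(\epsilon^N)|p|_2$ and has an $(\epsilon,\epsilon^{-c})$-diffuse decomposition of size $O_{c,d,N}(1)$.
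\end{thm}

\begin{rmk}
The size is independent of both $n$ and $\epsilon$. Like Kane's bound, ours is effective but comes from a nested recursion. We do not claim to improve it.
\end{rmk}

\subsection{Comparison with Previous Work}

The only earlier proof of Theorem \ref{MainThm} that we know is Kane's, which we describe from the arXiv version of \cite{Kane}. We keep his plan, which has a finite field counterpart in the work of Green and Tao \cite{GT} and of Kaufman and Lovett \cite{KL}. One first shows that a badly distributed polynomial is close to a short sum of products. One then applies this repeatedly, gaining a small power of $\epsilon$ each time. We carry out both steps differently.

For the first step, Kane proves a strong anticoncentration inequality for several tensor-valued polynomials, using B\'ezout's theorem. He combines it with a wedge product criterion for approximate low rank to pass from small gradients to small higher derivatives. He then decomposes the top derivative by an induction on its order, in which the factors must be produced by random polynomial maps. We replace all of this by Cauchy--Schwarz, Jensen's inequality and the product rule for a determinant. No induction on the order is needed, and the factors come from the explicit identity (\ref{LeibnizEqn}).

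For the second step, Kane analyzes the Jacobian of the whole tuple at a hierarchy of scales, tracks the coefficients of $h$, and proves termination with an ordinal-valued weight. We adjoin one polynomial at a time, testing it with a Fourier integral. The resulting double induction never needs to estimate $h$.

Several of our ingredients have precedents. The bias of a multilinear form, reached by Weyl differencing, is the Gaussian version of the quantity defining the analytic rank of Gowers and Wolf \cite{GW}. The decompositions we seek are those defining Naslund's partition rank \cite{Naslund}. The idea of decomposing a tensor by differentiating an equation satisfied by its restrictions is taken from Bik, Draisma and Eggermont \cite{BDE}, who follow Draisma \cite{Draisma}; see also \cite{CM,DK}. Those arguments concern exact equations, and ours is an $L^2$ version for an approximate one. Herry, Malicet and Poly \cite{HMP} compress a Hessian by a Gaussian matrix in their inductive proof that nearly normal chaoses have smooth densities. Our contribution is to link these ideas by the observation that Gaussian compression cannot decrease the logarithm of the bias on average (Lemma \ref{CompressionLem}).

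There are also regularity lemmas for Gaussian polynomials due to De and Servedio \cite{DS} and to Jones \cite{Jones}, in which the inner polynomials are nearly Gaussian. The number of inner polynomials there grows with the accuracy, which Theorem \ref{MainThm} does not permit.

\subsection{Overview of the Paper}

Section \ref{BasicSec} collects notation and standard facts. Theorem \ref{MainThm} is proved in Section \ref{ProofSec}, and Section \ref{ConclusionSec} records what else the proof gives.

\section{Basic Results and Notation}\label{BasicSec}

\subsection{Basic Notation}

Subscripts on $O(\cdot)$ list the parameters on which the implied constant may depend. No constant depends on $n$. The letters $X,Y$, with or without superscripts, denote independent standard Gaussian vectors. We put $i=\sqrt{-1}$ and $[d]=\{1,\ldots,d\}$, and we give all constant polynomials degree $0$.

For a vector, matrix or multilinear form $A$, we let $|A|$ be the Euclidean norm of its list of coefficients. For a polynomial $P$ taking values in such a space, we let $|P|_t=(\E|P(X)|^t)^{1/t}$. Norms of polynomials and distances between them refer to $|\cdot|_2$.

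\subsection{Basic Facts about Polynomials of Gaussians}

We quote two results about a real polynomial $P$ of degree at most $k$, where $k\ge1$.

\begin{lem}[Hypercontractivity \cite{Nelson}]\label{HypLem}
We have $|P|_4\le3^{k/2}|P|_2$.
\end{lem}

\begin{lem}[Carbery and Wright \cite{CW}]\label{CWLem}
If $P\ne0$ and $\eta>0$, then $\Pr(|P(X)|\le\eta|P|_2)=O(k\eta^{1/k})$.
\end{lem}

Lemma \ref{HypLem} extends to vector-valued $P=(P_j)$, because $|P|_4^2=|\sum_jP_j^2|_2\le\sum_j|P_j|_4^2$. By Cauchy--Schwarz, any two scalar- or vector-valued polynomials therefore satisfy
\begin{equation}\label{ProductEqn}
|P\otimes P'|_2\le3^{(\deg P+\deg P')/2}\,|P|_2\,|P'|_2.
\end{equation}
Taking $\eta=e^{-u}$ in Lemma \ref{CWLem} and integrating over $u>0$ gives, for real $P\neq0$,
\begin{equation}\label{LogEqn}
\log|P|_2\le\E\log|P(X)|+O(k^2).
\end{equation}

\subsection{Multilinear Algebra}

Let $T(x^1,\ldots,x^d)$ be a real $d$-linear form. We call $T$ \emph{split} if $T=U\otimes U'$, where $U$ is a multilinear form in $(x^j)_{j\in S}$ and $U'$ is a multilinear form in $(x^j)_{j\notin S}$, for some nonempty proper subset $S$ of $[d]$. In that case $|T|=|U||U'|$.

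\begin{defn}
The \emph{bias} of $T$ is $\beta(T)=\E\,e^{iT(X^1,\ldots,X^d)}$.
\end{defn}

Leave any one argument of $T$ free, and regard $v=T(X^1,\ldots,\cdot,\ldots,X^d)$ as a random vector. Integrating over that argument first gives
\begin{equation}\label{BiasEqn}
\beta(T)=\E\,e^{-|v|^2/2}.
\end{equation}
In particular $0<\beta(T)\le1$. The $d$-th derivative $D^dp$ of a degree-$d$ polynomial is a constant $d$-linear form, and its bias controls the characteristic function of $p$.

\begin{lem}[Weyl differencing]\label{WeylLem}
If $p$ is a degree-$d$ polynomial, then $|\E\,e^{ip(X)}|^{2^d}\le\beta\big((2/d)^{d/2}D^dp\big)$.
\end{lem}
\begin{proof}
Let $\phi$ be a real function and let $Z$ be independent of $(X,Y)$. By Cauchy--Schwarz,
$$
|\E\,e^{i\phi(X,Z)}|^2\le\E_Z|\E_X\,e^{i\phi(X,Z)}|^2=\E\,e^{i(\phi(X,Z)-\phi(Y,Z))}.
$$
Start from the phase $p((X^1+\cdots+X^d)/\sqrt d)$, which is distributed as $p(X)$, and apply this inequality to $X^1,\ldots,X^d$ in turn. The final phase is the $d$-fold difference of $p$ with increments $(X^j-Y^j)/\sqrt d$. It equals the value of $D^dp$ on these increments, which are independent copies of $\sqrt{2/d}\,X$.
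\end{proof}

\subsection{Orthogonal Polynomials}

For a multi-index $\alpha$, let $H_\alpha$ be the Hermite polynomial with leading term $x^\alpha$. These polynomials form an orthogonal basis, with $|H_\alpha|_2^2=\alpha!$ and $\partial_jH_\alpha=\alpha_jH_{\alpha-e_j}$. Expanding in this basis shows that a scalar- or vector-valued polynomial $P$ satisfies
\begin{equation}\label{DerivativeEqn}
\sum_j|\partial_jP|_2^2\le(\deg P)\,|P|_2^2.
\end{equation}

Given a $k$-linear form $U$ on $(\R^n)^k$, write $U(x,\ldots,x)=\sum_\alpha c_\alpha x^\alpha$ and put $H(U)=\sum_\alpha c_\alpha H_\alpha$. Thus $H(U)$ differs from $U(x,\ldots,x)$ only in degrees below $k$. Each $c_\alpha$ is a sum of $k!/\alpha!$ coefficients of $U$, and each coefficient is used once. Hence Cauchy--Schwarz gives
\begin{equation}\label{HermiteEqn}
|H(U)|_2^2=\sum_\alpha\alpha!\,c_\alpha^2\le k!\,|U|^2.
\end{equation}

\section{Proof of the Decomposition Theorem}\label{ProofSec}

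\subsection{Overview of the Proof}

In Section \ref{DecompSec} we show that $p$ is close to a short sum of products whenever $\E\,e^{ip(X)}$ is not too small. By Lemma \ref{WeylLem}, this is a question about a form $T$ of large bias. We compress $T$ to a form of bounded size, whose coefficients can be arranged in a square matrix. The compressed form still has large bias, so a certain determinant is not much larger than its cofactors. Differentiating this determinant once in each of the $d$ arguments yields a cofactor times $T$ plus split forms, and we solve for $T$.

In Section \ref{InductionSec} we build the diffuse tuple. We remove from a polynomial as much as can be expressed through products, treat the factors by induction, and adjoin the rescaled remainder. If the enlarged tuple were not diffuse, it would have a large Fourier coefficient, and Section \ref{DecompSec} would let us remove more.

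\subsection{The Decomposition Lemma}\label{DecompSec}

\begin{defn}
A \emph{$d$-product} is a polynomial $ab$, where $a$ and $b$ have norm at most $1$ and degree less than $d$, and $\deg a+\deg b\le d$.
\end{defn}

Since $b=1$ is allowed, every polynomial of norm at most $1$ and degree less than $d$ is a $d$-product. The goal of this section is the following.

\begin{prop}\label{DecompProp}
Let $d,s$ be positive integers, and let $p$ be a degree-$d$ polynomial with $|\E\,e^{ip(X)}|\ge\delta>0$. Then $p$ is within $O_{d,s}(\delta^{-1/s})$ of a linear combination of $O_{d,s}(1)$ $d$-products with coefficients $O_{d,s}(|p|_2)$.
\end{prop}

We will apply this with $|p|_2$ and $\delta^{-1}$ bounded by powers of $\epsilon^{-1}$, and with $s$ large. The first task is to reduce to bounded dimension.

\begin{lem}\label{CompressionLem}
Let $T$ be a $d$-linear form on $(\R^n)^d$. Let $G^1,\ldots,G^d$ be independent random matrices, where $G^j$ is $n\times k_j$ and has independent $\mathcal N(0,1/k_j)$ entries. Put $B(y^1,\ldots,y^d)=T(G^1y^1,\ldots,G^dy^d)$. Then
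$$
\E\log\beta(B)\ge\log\beta(T).
$$
\end{lem}
\begin{proof}
We insert the matrices one at a time, conditioning on those already inserted. It is therefore enough to compare an arbitrary form $T$ with the form $T'$ obtained by inserting one matrix $G$ into one argument. In (\ref{BiasEqn}), written for that argument, this replaces $v$ by $G^\top v$. Let $\widetilde\E$ denote expectation over $v$ after reweighting its law by the density $e^{-|v|^2/2}/\beta(T)$. For fixed $G$, Jensen's inequality gives
$$
\log\frac{\beta(T')}{\beta(T)}=\log\widetilde\E\,e^{(|v|^2-|G^\top v|^2)/2}\ge\frac12\,\widetilde\E\big[|v|^2-|G^\top v|^2\big].
$$
The right side has mean zero over $G$, because $\E[GG^\top]=I$.
\end{proof}

Next comes the multilinear version of Proposition \ref{DecompProp}.

\begin{prop}\label{TensorProp}
Let $d,s$ be positive integers. Every $d$-linear form $T$ on $(\R^n)^d$ can be written as $T=W_1+\cdots+W_r+R$, where the $W_j$ are split and
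$$
r\le2^{d-1}(s+1)^{2d-2},\qquad|W_j|=O_{d,s}(|T|),\qquad|R|=O_{d,s}(\beta(T)^{-1/s}).
$$
\end{prop}
\begin{proof}
Assume $T\ne0$, and let all implied constants depend on $d$ and $s$. Put $M=(s+1)^{d-1}$, and take $B$ as in Lemma \ref{CompressionLem} with $k_1=\cdots=k_{d-1}=s+1$ and $k_d=M$. We identify $B$ with the $M\times M$ matrix that sends $y^1\otimes\cdots\otimes y^{d-1}$ to $B(y^1,\ldots,y^{d-1},\cdot)$. A position $e$ in this matrix is a choice of one column from each $G^j$, and the entry $B_e$ is the value of $T$ on those columns.

Let $\Delta=\det(I+B)$, and let $\Gamma=(\Gamma_e)$ be the matrix of cofactors of $I+B$. We regard $B_e$, $\Delta$ and $\Gamma_e$ as polynomials of degree $O(1)$ in the entries of the matrices $\sqrt{k_j}\,G^j$, which are standard Gaussians. Then $|B_e|_2\le|T|$. Neither $\Delta$ nor $\Gamma$ vanishes identically, as one sees by setting all $G^j=0$. Let $*$ be a position at which $|\Gamma_e|_2$ is largest.

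\smallskip
\emph{Bounding the determinant.} Fix the $G^j$, and let $\sigma$ be the least singular value of $B$. By (\ref{BiasEqn}) and the boundedness of $x^se^{-x^2/2}$ for $x\geq 0$,
$$
\sigma^s\beta(B)\le\sigma^s\,\E\exp\Big(-\frac{\sigma^2}2\prod_{j<d}|Y^j|^2\Big)\le O(1)\prod_{j<d}\E|Y^j|^{-s}=O(1).
$$
The last expectations are finite because $Y^j$ has dimension $s+1$. As $\beta(B)\le1$, it follows that $1+\sigma=O(\beta(B)^{-1/s})$. Choose a unit vector $w$ with $|Bw|=\sigma$. The identity $\Delta w=\Gamma^\top(I+B)w$ gives
$$
|\Delta|\le(1+\sigma)|\Gamma|\le O(\beta(B)^{-1/s})\,|\Gamma|.
$$
Now take logarithms and average over the $G^j$. We use (\ref{LogEqn}) for $\Delta$, Lemma \ref{CompressionLem} for $\beta(B)$, and Jensen's inequality $\E\log|\Gamma|\le\log|\Gamma|_2\le\log(M|\Gamma_*|_2)$. The result is
\begin{equation}\label{DetEqn}
|\Delta|_2\le O(\beta(T)^{-1/s})\,|\Gamma_*|_2.
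\end{equation}

\smallskip
\emph{Differentiating the determinant.} Let $g^1,\ldots,g^d$ be the columns that make up the position $*$. For $S\subseteq[d]$ and a polynomial $P$ in the matrices, let $D_SP$ be the multilinear form in $(x^j)_{j\in S}$ obtained by differentiating $P$ with respect to $g^j$ in the direction $x^j$, for each $j\in S$. For $P$ of degree $O(1)$, repeated use of (\ref{DerivativeEqn}) gives $|D_SP|_2=O(|P|_2)$.

The chain rule gives $D_{\{1\}}\Delta=\sum_e(D_{\{1\}}B_e)\Gamma_e$, and we apply the other $d-1$ derivatives by the product rule. We have $D_{[d]}B_*=T$, whereas $D_{[d]}B_e=0$ for $e\ne*$, since such an entry omits some $g^j$. Hence
\begin{equation}\label{LeibnizEqn}
D_{[d]}\Delta=\Gamma_*T+\sum_e\ \sum_{1\in S\subsetneq[d]}D_SB_e\otimes D_{[d]\setminus S}\Gamma_e.
\end{equation}
Call the terms of the double sum $V_1,\ldots,V_r$, so that $r=(2^{d-1}-1)M^2$. For every value of the matrices, each $V_j$ is a split form. By (\ref{ProductEqn}) and the choice of $*$, we have $|V_j|_2=O(|T|\,|\Gamma_*|_2)$. Together with (\ref{DetEqn}), this shows that
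$$
\Phi:=\beta(T)^{2/s}\,|D_{[d]}\Delta|^2+|T|^{-2}\sum_j|V_j|^2
$$
satisfies $\E\,\Phi\le K\,\E\,\Gamma_*^2$ for some $K=O(1)$. So $\Phi\le K\Gamma_*^2$ with positive probability. The polynomial $\Gamma_*$ is almost surely nonzero, so we can fix matrices for which $\Phi\le K\Gamma_*^2$ and $\Gamma_*\ne0$. By (\ref{LeibnizEqn}), the forms $W_j=-V_j/\Gamma_*$ and $R=D_{[d]}\Delta/\Gamma_*$ are as required.
\end{proof}

It remains to pass from forms back to polynomials.

\begin{proof}[Proof of Proposition \ref{DecompProp}]
Implied constants again depend on $d$ and $s$. Let $T=(2/d)^{d/2}D^dp$. Then $|T|=O(|p|_2)$ by (\ref{DerivativeEqn}), and $\beta(T)\ge\delta^{2^d}$ by Lemma \ref{WeylLem}. Proposition \ref{TensorProp}, with $2^ds$ in place of $s$, gives
$$
T=\sum_{j=1}^rU_j\otimes U_j'+R,\qquad r=O(1),\quad|U_j||U_j'|=O(|p|_2),\quad|R|=O(\delta^{-1/s}).
$$
The triangle inequality also gives $|R|=O(|p|_2)$. The homogeneous part of $p$ of degree $d$ is $\kappa T(x,\ldots,x)$, where $\kappa=(d/2)^{d/2}/d!$. Therefore
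$$
p=\kappa\sum_{j=1}^rH(U_j)H(U_j')+p'+\kappa H(R)
$$
for some $p'$ of degree less than $d$. By (\ref{HermiteEqn}), the last term has norm $O(\delta^{-1/s})$, and each term of the sum is $O(|p|_2)$ times a $d$-product. By (\ref{ProductEqn}) and (\ref{HermiteEqn}), every term other than $p'$ has norm $O(|p|_2)$. Hence so does $p'$, which is thus also $O(|p|_2)$ times a $d$-product.
\end{proof}

\subsection{Proof of the Main Theorem}\label{InductionSec}

We need two pieces of notation. For a tuple $Q=(q_1,\ldots,q_m)$, let $\cA_k(Q)$ be the linear span of the products $\prod_jq_j^{\alpha_j}$ with $\sum_j\alpha_j\deg q_j\le k$. We allow the empty tuple, which is $(\epsilon,1)$-diffuse and for which $\cA_k$ consists of the constants.

Given $d$ and $0<\epsilon<1$, a collection $F$ of degree-$d$ polynomials and a positive integer $r$, let $\Sigma_r(F)$ be the set of sums of at most $r$ terms $\lambda f$, where $|\lambda|\le\epsilon^{-r}$ and $f$ is either a member of $F$ or a $d$-product. These sets increase with $r$, and substituting one such sum into another shows that
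\begin{equation}\label{SigmaEqn}
F'\subseteq\Sigma_r(F)\quad\Longrightarrow\quad\Sigma_{r'}(F')\subseteq\Sigma_{2rr'}(F).
\end{equation}

The next lemma identifies the only obstruction to enlarging a diffuse tuple.

\begin{lem}\label{ExtensionLem}
For $d\ge1$, $m\ge0$ and $\gamma>0$ there is a positive integer $K=K(d,m,\gamma)$ such that the following holds for $\epsilon<1/K$. Let $Q$ be an $(\epsilon,\epsilon^{-\gamma})$-diffuse $m$-tuple of degree-$d$ polynomials, and let $q$ be a degree-$d$ polynomial with $|q|_2\le1$. Then either $(Q,q)$ is $(\epsilon,\epsilon^{-4\gamma})$-diffuse, or $q$ is within $\epsilon^\gamma$ of an element of $\Sigma_K(Q)$.
\end{lem}
\begin{proof}
Implied constants depend on $d,m,\gamma$, and we take $\epsilon$ small in terms of these. Suppose that $(Q,q)$ fails to be $(\epsilon,\epsilon^{-4\gamma})$-diffuse at the point $(a,b)\in\R^m\times\R$. With $w=e^{-|Q(X)-a|^2/(2\epsilon^2)}$, we then have
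$$
J:=\E\big[w\,e^{-(q(X)-b)^2/(2\epsilon^2)}\big]\ge e^{-(m+1)/2}\,\epsilon^{m+1-4\gamma}.
$$
Cover $\R^m$ by the cubes of side $2\epsilon$ centered at the points $a+2\epsilon z$, for $z\in\Z^m$. Since $Q$ is diffuse,
$$
\E\,w\le\epsilon^{m-\gamma}\sum_{z\in\Z^m}e^{-|z|^2/2}=O(\epsilon^{m-\gamma}).
$$

Let $(\xi,\tau)\in\R^m\times\R$ have independent $\mathcal N(0,\epsilon^{-2})$ coordinates, independent of $X$. Then
$$
J=\E_\tau\E_X\big[w\,e^{i\tau(q(X)-b)}\big]\qquad\text{and}\qquad w=\E_\xi\,e^{i\xi\cdot(Q(X)-a)}.
$$
The event $|\tau|\le\epsilon^{-2\gamma}$ has probability at most $\epsilon^{1-2\gamma}$, so it contributes at most $\epsilon^{1-2\gamma}\,\E\,w$ to $J$. On its complement we substitute the formula for $w$. The event $|(\xi,\tau)|>\epsilon^{-2}$ has probability $O(\epsilon^{m+1})$ by Markov's inequality, so
$$
J\le O(\epsilon^{m+1-3\gamma})+\E_{\xi,\tau}\Big[\mathbf 1_{\{|\tau|>\epsilon^{-2\gamma},\ |(\xi,\tau)|\le\epsilon^{-2}\}}\,\big|\E_X\,e^{i(\xi\cdot Q(X)+\tau q(X))}\big|\Big].
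$$
Comparing the two bounds on $J$, we find $(\xi,\tau)$ with $|\tau|>\epsilon^{-2\gamma}$ and $|(\xi,\tau)|\le\epsilon^{-2}$ for which the polynomial $P=\xi\cdot Q+\tau q$ satisfies $|\E\,e^{iP(X)}|\ge\epsilon^{m+1}$.

Apply Proposition \ref{DecompProp} to $P$ with $s=\lceil2(m+1)/\gamma\rceil$. It gives a combination $P'$ of $O(1)$ $d$-products, with coefficients $O(\epsilon^{-2})$, such that $|P-P'|_2=O(\epsilon^{-\gamma/2})\le\epsilon^{-\gamma}$. Dividing by $\tau$ shows that $q$ is within $\epsilon^\gamma$ of $(P'-\xi\cdot Q)/\tau$, which lies in $\Sigma_K(Q)$ if $K$ is large enough.
\end{proof}

For the sake of the induction, we decompose several polynomials at once and record where the resulting tuple lies.

\begin{prop}\label{InductionProp}
For positive integers $d,\ell$ and reals $c,N>0$ there is a positive integer $C$ such that the following holds for $\epsilon<1/C$. Let $F$ be a set of at most $\ell$ degree-$d$ polynomials of norm at most $1$. Then there is an $(\epsilon,\epsilon^{-c})$-diffuse tuple $Q$ of at most $C$ elements of $\Sigma_C(F)$ such that each $f\in F$ is within $\epsilon^N$ of an element of $\cA_{\deg f}(Q)$.
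\end{prop}
\begin{proof}
We use induction on $d$ and, for fixed $d$, on the number $k$ of members of $F$ of degree exactly $d$. For each pair $(d,k)$ we prove the claim for all $\ell,c,N$. Since $k\le\ell$, we may let $C$ depend on $k$.

Suppose that $k=0$. If $d=1$, then $F$ consists of constants and the empty tuple works. If $d>1$, take the tuple provided by the case $d-1$. Its members have degree less than $d$ and norm at most $1$, so they are $d$-products and lie in $\Sigma_1(F)$.

Now let $k\ge1$. Choose $f\in F$ of degree exactly $d$, and put $F_0=F\setminus\{f\}$, $\gamma=c/4$ and $t_*=\lceil(N+1)/\gamma\rceil$. Define integers $r_t,C_t,K_t$ for $0\le t\le t_*$ as follows, starting from $r_0=1$. Let $C_t$ be the constant for the case $(d,k-1)$ with $(\ell+2r_t,\ \gamma,\ N+r_t+1)$ in place of $(\ell,c,N)$, and let
$$
K_t=\max_{m\le C_t}K(d,m,\gamma),\qquad r_{t+1}=r_t+4C_tK_t.
$$
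These numbers depend only on $d,k,\ell,c,N$. We take $C$ sufficiently large in terms of them and these parameters.

Let $t\in\{0,\ldots,t_*\}$ be the largest index for which we can write
\begin{equation}\label{MaximalEqn}
f=u+\epsilon^{t\gamma}q,\qquad u\in\Sigma_{r_t}(F_0),\qquad|q|_2\le1.
\end{equation}
The index $0$ qualifies, with $u=0$. Let $F'$ consist of $F_0$ together with both factors of each $d$-product used in $u$. Then $F'\subseteq\Sigma_1(F_0)$, and $F'$ has at most $\ell+2r_t$ members, of which $k-1$ have degree exactly $d$. The inductive hypothesis and (\ref{SigmaEqn}) give an $(\epsilon,\epsilon^{-\gamma})$-diffuse tuple $Q'$ of at most $C_t$ elements of $\Sigma_{2C_t}(F_0)$, such that each $a\in F'$ is within $\eta:=\epsilon^{N+r_t+1}$ of some $\tilde a\in\cA_{\deg a}(Q')$.

This takes care of the members of $F_0$, and it also lets us approximate $u$. Indeed, for a $d$-product $ab$ used in $u$ we have $\tilde a\tilde b\in\cA_d(Q')$, and by (\ref{ProductEqn}),
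$$
|ab-\tilde a\tilde b|_2\le|(a-\tilde a)b|_2+|\tilde a(b-\tilde b)|_2=O_d(\eta).
$$
Summing over the terms of $u$, we get $\tilde u\in\cA_d(Q')$ with $|u-\tilde u|_2=O_d(r_t\epsilon^{-r_t}\eta)\le\epsilon^N/2$.

If $t=t_*$, then $|f-u|_2\le\epsilon^{N+1}\le\epsilon^N/2$, and $Q=Q'$ has all the required properties.

If $t<t_*$, take $Q=(Q',q)$. Then $q=\epsilon^{-t\gamma}(f-u)$ lies in $\Sigma_C(F)$, and $f$ is within $\epsilon^N$ of $\tilde u+\epsilon^{t\gamma}q\in\cA_d(Q)$. Suppose that $Q$ were not $(\epsilon,\epsilon^{-c})$-diffuse. By Lemma \ref{ExtensionLem} and (\ref{SigmaEqn}), we could write $q=u'+\epsilon^\gamma q'$ with $|q'|_2\le1$ and $u'\in\Sigma_{K_t}(Q')\subseteq\Sigma_{4C_tK_t}(F_0)$. But then
$$
f=(u+\epsilon^{t\gamma}u')+\epsilon^{(t+1)\gamma}q',\qquad u+\epsilon^{t\gamma}u'\in\Sigma_{r_{t+1}}(F_0),
$$
which contradicts the maximality of $t$ in (\ref{MaximalEqn}).
\end{proof}

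\begin{proof}[Proof of Theorem \ref{MainThm}]
We first note that a constant polynomial has an $(\epsilon,\epsilon^{-c})$-diffuse decomposition of positive size at most $\lceil c\rceil$, with $h$ constant. For $\epsilon\le1$ use the tuple $(x_1)$, as the Gaussian density is less than $1/2$. For $\epsilon>1$ use $m=\lceil c\rceil$ copies of $x_1$, as then $\epsilon^{m-c}\ge1$.

We may thus assume that $p\ne0$ and, after scaling, that $|p|_2=1$. Let $C$ be given by Proposition \ref{InductionProp} with $\ell=1$. If $\epsilon\ge1/C$, take $p_0=0$, so that $|p-p_0|_2\le C^N\epsilon^N$. Otherwise apply the proposition to $F=\{p\}$. It yields an $(\epsilon,\epsilon^{-c})$-diffuse tuple $Q$ of size at most $C$ and a polynomial $p_0\in\cA_d(Q)$ with $|p-p_0|_2\le\epsilon^N$. By the definition of $\cA_d(Q)$, the polynomial $p_0$ has degree at most $d$ and has the required decomposition. (If $Q$ is empty, then $p_0$ is constant and the first paragraph applies.)
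\end{proof}

\section{Conclusion}\label{ConclusionSec}

The argument gives a little more than Theorem \ref{MainThm}. Proposition \ref{InductionProp} decomposes any bounded number of polynomials over a single diffuse tuple. Proposition \ref{TensorProp} is a dimension-free relation between bias and approximate partition rank, in which the number of terms is polynomial in $s$ for fixed $d$ and every term has norm $O_{d,s}(|T|)$. The rapid growth of the final size bound therefore comes from the recursion in Proposition \ref{InductionProp}. Kane conjectured that size polynomial in $dN/c$ is enough, and our proof does not settle this.

\begin{thebibliography}{99}

\bibitem{BDE} A. Bik, J. Draisma, R. H. Eggermont, \emph{Polynomials and tensors of bounded strength}, arXiv:1805.01816.

\bibitem{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8(3), pp. 233--248, 2001.

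\bibitem{CM} A. Cohen, G. Moshkovitz, \emph{Partition and analytic rank are equivalent over large fields}, arXiv:2102.10509.

\bibitem{DS} A. De, R. Servedio, \emph{Efficient deterministic approximate counting for low-degree polynomial threshold functions}, arXiv:1311.7178.

\bibitem{Draisma} J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32, pp. 691--707, 2019.

\bibitem{DK} J. Draisma, T. Karam, \emph{On subtensors of high partition rank}, arXiv:2303.03485.

\bibitem{GW} W. T. Gowers, J. Wolf, \emph{Linear forms and higher-degree uniformity for functions on $\mathbb F_p^n$}, Geom. Funct. Anal. 21, pp. 36--69, 2011.

\bibitem{GT} B. Green, T. Tao, \emph{The distribution of polynomials over finite fields, with applications to the Gowers norms}, Contrib. Discrete Math. 4(2), pp. 1--36, 2009.

\bibitem{HMP} R. Herry, D. Malicet, G. Poly, \emph{Superconvergence phenomenon in Wiener chaoses}, arXiv:2303.02628.

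\bibitem{Jones} C. Jones, \emph{Regularity lemma for Gaussian polynomials}, arXiv:2610.16180.

\bibitem{Kane} D. M. Kane, \emph{A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions}, arXiv:1204.0543, 2012. Journal version in Ann. Probab. 45(3), pp. 1612--1679, 2017.

\bibitem{KL} T. Kaufman, S. Lovett, \emph{Worst case to average case reductions for polynomials}, 49th IEEE Symposium on Foundations of Computer Science (FOCS), 2008.

\bibitem{Naslund} E. Naslund, \emph{The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$}, J. Combin. Theory Ser. A 174, 105190, 2020.

\bibitem{Nelson} E. Nelson, \emph{The free Markoff field}, J. Funct. Anal. 12(2), pp. 211--227, 1973.

\end{thebibliography}
\end{document}
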